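\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Disk}{\mathbb D}
\newcommand{\W}{\mathcal W}
\newcommand{\wZ}{\widehat Z}
\newcommand{\wS}{\widehat\Sigma}
\newcommand{\wH}{\widehat{\mathbb H}}
\newcommand{\Til}{\mathfrak D}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\ii}{\mathrm i}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\intr}{\operatorname{int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Transitional scales of $\psi^\bullet$-ql Siegel maps]
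{Width-independent pseudo-Siegel bounds\\ and the transitional scales\\ of $\psi^\bullet$-ql Siegel maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the Equidistribution Theorem of Dudko, Luo, and Lyubich for $\psi^\bullet$-quadratic-like Siegel maps. The degeneration of every combinatorial interval is shown to equal its average up to a bounded additive error. On the transitional scales, which were left undescribed, we obtain two-sided estimates for all intervals in terms of one monotone function. As a consequence, we construct a pseudo-Siegel disk whose peripheral degeneration and dilatation are bounded by absolute constants, whatever the width of the map.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p_\theta(z)=e^{2\pi\ii\theta}z+z^2$, where $\theta$ is of bounded type. The Siegel disk of $p_\theta$ is a quasidisk, but not uniformly in $\theta$. Dudko and Lyubich \cite{DL} proved that it becomes a uniform quasidisk, the \emph{pseudo-Siegel disk}, once its parabolic fjords are filled in. Dudko, Luo, and Lyubich \cite{DLL} carried this theory over to $\psi^\bullet$-quadratic-like (``$\psi^\bullet$-ql'') Siegel maps $F\colon U\rightrightarrows V$. This class contains quadratic-like Siegel maps and the renormalizations of rational maps used in \cite{DLu}. It has a second source of degeneration, since the annulus $V\setminus\overline Z$ around the Siegel disk $Z$ can have arbitrarily large extremal width $K$.

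The main theorem of \cite{DLL} describes how $K$ is distributed along $\partial Z$. It does so up to multiplicative constants, it gives only upper bounds on one ``transitional'' level, and the dilatation of its pseudo-Siegel disk depends on $K$. In this paper we remove these three limitations.

\subsection{The Equidistribution Theorem}\label{ss:known}
As in \cite{DLL}, the rotation number $\theta$ of $F$ is \emph{eventually-golden-mean}: all but finitely many of its partial quotients equal $1$. Constants in $O(\cdot)$, $\preceq$, $\asymp$ are absolute unless a dependence is indicated.

We identify $\partial Z$ with $\R/\Z$ by the linearizing coordinate and write $|J|$ for the resulting length of an interval. Let $1=q_0<q_1<\dots$ be the closest return times, $\ell_n=\dist(q_n\theta,\Z)$, and $q_{-1}=0$, $\ell_{-1}=1$. Then
\begin{equation}\label{eq:arith}
q_{n+1}\ell_n+q_n\ell_{n+1}=1,\qquad \ell_{n+2}\le\ell_n/2,\qquad q_{n+2}\ge2q_n .
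\end{equation}
A \emph{level $n$ (combinatorial) interval} is an interval of length $\ell_n$. The \emph{flanks} $L,R$ of an interval $J$ are its two neighbors of length $|J|$, and $J^*=\partial Z\setminus(L\cup J\cup R)$. We denote by $\W^{+,\ver}(J)$, $\W_3^{+,\per}(J)$, and $\W_3^+(J)$ the extremal widths of the curves in $V\setminus\overline Z$ that join $J$ to $\partial V$, to $J^*$, and to $\partial V\cup J^*$ respectively. A subscript $\wZ$ means that the intervals are projected to the boundary of a disk $\wZ\supset\overline Z$ and the curves avoid $\wZ$.

Let $\bK\gg1$ be the absolute constant of \cite{DLL}. The \emph{transitional level} $m$ is defined by $\ell_{m+1}K\le\bK<\ell_mK$; if $K\le\bK$, then $m=-2$. Levels $n>m$ are \emph{deep}. By \cite[Theorems 1.2 and 1.3]{DLL}, there are pseudo-Siegel disks $\wZ^n$ such that every grounded interval $J$ with $\ell_{n+1}<|J|\le\ell_n$ has the following widths rel $\wZ^n$:
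\[
\begin{array}{llll}
 & & \text{vertical} & \text{peripheral}\\
\text{(A)}& n>m\qquad & O(1) & \asymp1\\
\text{(B)}& n=m & O(\ell_mK)\qquad & O(\sqrt{\ell_mK})\\
\text{(C)}& n<m & \asymp|J|K & O(1).
\end{array}
\]
Moreover, $\wZ^{-1}$ is a $\mu(K)$-quasidisk for some function $\mu$.

\subsection{Main results}
Our first theorem makes the equidistribution exact. By \cite[Theorem 1.1]{DLL}, one has $\W_3^+(I)\asymp\ell_nK$ when $\ell_nK\ge\bK$.

\begin{thm}[Exact equidistribution]\label{thm:exact}
Every combinatorial interval $I$ of level $n\ge0$ satisfies
\[
\W_3^+(I)=\ell_nK+O(1)\qquad\text{and}\qquad \W^{+,\ver}(I)=\ell_nK+O(1).
\]
\end{thm}

If $K$ is bounded, then all the estimates of \cite{DLL} are already absolute. In the next two theorems we therefore assume that $K\ge\bK_0$, where $\bK_0>\bK$ is a large absolute constant.

Let $(c_j)_{j\in\Z}$ be the orbit of the critical point $c_0$ on $\partial Z$. The set $\CP_n=\{c_{-j}:0\le j<q_{n+1}\}$ cuts $\partial Z$ into the \emph{diffeo-tiling} $\Til_n$, whose tiles have length $\ell_n$ or $\ell_n+\ell_{n+1}$. Put $a=\lfloor\ell_m/\ell_{m+1}\rfloor$. Going in the direction in which $F^{-q_{m+1}}$ moves points, split every $T\in\Til_m$ into \emph{cells} $T_1,\dots,T_a$ of length $\ell_{m+1}$, the last cell absorbing the remainder of $T$.

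\begin{thm}[Transitional scales]\label{thm:profile}
There are integers $1\le k_0\le k_1\le a$ and a non-decreasing $1$-Lipschitz function $\varrho$ on $\{1,\dots,k_0\}$, with
\[
\varrho(1)=1\qquad\text{and}\qquad\varrho(k_0)\asymp D:=a+1-k_1,
\]
such that the following holds. Let $\nu$ be the measure on $\partial Z$ that spreads the mass
\begin{equation}\label{eq:nu}
\nu_k=\begin{cases}
1/\varrho(k)&\text{if }k\le k_0,\\
D\,\big(D+\min\{k-k_0,\,k_1-k\}\big)^{-2}&\text{if }k_0<k\le k_1,\\
1/(a+1-k)&\text{if }k>k_1
\end{cases}
\end{equation}
uniformly over the $k$th cell of every tile of $\Til_m$. Then $\sum_k\nu_k\asymp\ell_mK$, and every interval $J$ with $\ell_{m+1}\le|J|\le1/4$ satisfies
\begin{align*}
1+\W^{+,\ver}(J)&\asymp1+\nu(J),\\
1+\W_3^{+,\per}(J)&\asymp1+\log^+\frac{\min\{1,\nu(J),\nu(J^*)\}}{\min\{\nu(L),\nu(R)\}} .
\end{align*}
\end{thm}

Thus all tiles carry the same pattern. Along a tile, the vertical degeneration first decays monotonically. It then passes through at most one parabolic gate, between $k_0$ and $k_1$, and finally recovers at the harmonic rate. Summing \eqref{eq:nu} gives $\log D\preceq\ell_mK$ and $k_0\preceq D\ell_mK$. Hence all but $e^{O(\ell_mK)}$ cells lie in the gate; compare with the unspecified threshold $H(\ell_mK)$ of \cite[Theorem 7.5]{DLL}.

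Theorem \ref{thm:profile} shows where the transitional fjords should be placed. Fix a large absolute integer $N$. For $n>m$, keep the disks $\wZ^n$ of \cite{DLL}. Define
\[
\wZ=\wZ^{-1}=\dots=\wZ^m
\]
by adding to $\wZ^{m+1}$, in every tile of $\Til_m$, the geodesic fjord over the cells with $k_0+ND<k\le k_1-ND$. Nothing is added if $k_1-k_0<3ND$.

\begin{thm}[Width-independent bounds]\label{thm:disk}
The disk $\wZ$ has the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{i:inv} It is almost invariant: for $|j|\le q_{m+1}$, the iterate $F^j$ is injective on $\wZ$ and permutes the level $m$ fjords up to a relative error $O(1/N)$; see Lemma \ref{lem:inv}.
\item\label{i:widths} If $|J|\ge\ell_{m+1}$ and the endpoints of $J$ lie on $\partial\wZ$, then
\[
1+\W_{\wZ}^{+,\ver}(J)\asymp1+\nu(J)\qquad\text{and}\qquad\W_{3,\wZ}^{+,\per}(J)=O(1).
\]
\item\label{i:qc} Let $\alpha\in Z$ be the fixed point. The Riemann map $(V,\alpha)\to(\Disk,0)$ sends $\wZ$ to a $\mu$-quasidisk containing $\{|z|<1/\mu\}$, where $\mu$ is an absolute constant.
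\end{enumerate}
\end{thm}

Cases (A) and (C) remain valid for these disks, because $\nu(J)\asymp|J|K$ when $|J|\ge\ell_m$. In Case (B), the vertical estimate becomes two-sided and $O(\sqrt{\ell_mK})$ becomes $O(1)$. Unlike those of \cite{DLL}, the new fjords are not required to be centered in their tiles. We call $\wZ$ a pseudo-Siegel disk on account of Theorem \ref{thm:disk}; the auxiliary objects of \cite[Definition 5.1]{DL} are neither used nor constructed on level $m$. We also do not address which data $(k_0,k_1,\varrho)$ are realized.

\subsection{Earlier work and methods}
We build on the bounds of \cite{DL,DLL} and do not reprove them. The statements we import are collected in \S\ref{ss:input}. Since \cite{DLL}, pseudo-Siegel bounds have been extended to bubbles \cite{DLi} and to multicritical polynomials \cite{DLZ}, and have been applied to rigidity \cite{DLiL}. These results concern polynomials and their renormalizations, where $K$ plays no role. To our knowledge, the estimates of \S\ref{ss:known} were the best available for large $K$.

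External circle maps go back to P\'erez-Marco \cite{PM}. They were used for Siegel maps by Avila and Lyubich \cite{AL}. For $p_\theta$, Dudko and Lim \cite{DLi} proved real bounds for the external map and showed that the external coordinate is uniformly quasiconformal off the pseudo-Siegel disk; Lemmas \ref{lem:real} and \ref{lem:model} contain versions of these facts. Viewing inverse branches as Pick functions is an idea of Epstein \cite{Ep}. Corollary \ref{cor:Y} is a form of Yoccoz's lemma on almost parabolic maps (see \cite{dFdM}) and of the Log-Rule of \cite{DL}.

\subsection{Outline of the paper}
In Section \ref{s:ext}, we uniformize $V\setminus\overline Z$ by a strip and convert widths into lengths. In Section \ref{s:return}, we determine the shape of the first return map between two critical values, however far apart they are. The key step is Lemma \ref{lem:crit}: this map cannot be slow at a critical value. Theorems \ref{thm:exact} and \ref{thm:profile} are deduced in Section \ref{s:equi}. Section \ref{s:reg} proves Items \ref{i:inv} and \ref{i:widths} of Theorem \ref{thm:disk}. Section \ref{s:qc} proves Item \ref{i:qc} by comparing $F$ locally with the logarithmic lift of a quadratic polynomial.

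\section{External coordinates}\label{s:ext}

We first list the imported results. We then introduce the outer length of an interval, the inverse branches of the external map, and the real bounds.

\subsection{Background}\label{ss:input}
We use the following features of a $\psi^\bullet$-ql Siegel map \cite[Definition 2.1, \S2.2]{DLL}. The surface $V$ is a conformal disk, and $\overline Z\subset V$ is a closed quasidisk. The iterate $F^j$ is a pair $f^j,\iota^j\colon U^j\to V$ of holomorphic maps, and a copy of $\overline Z$ in $U^j$ is identified with $\overline Z$ by $\iota^j$. The map $f^j$ is a branched covering with simple critical points and critical values $c_1,\dots,c_j$, and it rotates $\overline Z$. The map $\iota^j$ is an immersion. It is injective on $\mathcal K_j=f^{-j}(\overline Z)$, and it restricts to a covering from $U^j\setminus\mathcal K_j$ onto a domain $O_j\subset V\setminus\overline Z$.

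The \emph{dam} over an interval $B\subset\partial Z$ is the hyperbolic geodesic of $V\setminus\overline Z$ homotopic to $B$ rel endpoints. The \emph{fjord} with \emph{base} $B$ is the region between $B$ and its dam. Put $d(M)=\lfloor e^{\sqrt{\log M}}\rfloor$.

\begin{thm}[{\cite[Theorems 1.1--1.3 and 7.5, Proposition 7.3, \S3.3]{DLL}}]\label{thm:DLL}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{i:a} Every level $n$ interval satisfies $\W_3^+(I)=O(\ell_nK+1)$.
\item\label{i:b} If $K>\bK$, then $\W^{+,\ver}(T)\asymp\ell_mK$ for every $T\in\Til_m$.
\item\label{i:c} For a large absolute $\bM$, the disk $\wZ^{m+1}$ is obtained from $\overline Z$ by adding one fjord in every tile of every deep level $n$ with $\ell_n>\bM\ell_{n+1}$. The base is the tile shortened by $d(\bM)\ell_{n+1}$ at both ends.
\item\label{i:d} The iterates $F^j$, $|j|\le q_{m+1}$, are defined and injective on a region $\Xi_m\supset\wZ^{m+1}$. For $T\in\Til_m$, this region contains the pullback along $T$, under $F^{q_{m+1}}$, of the fjord whose base is $T$ shortened by $2\ell_{m+1}$ at its terminal end.
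\end{enumerate}
\end{thm}

For the polynomial $p_\omega$ and an integer $M$, let $\wZ_\omega(M)$ be obtained from $\overline Z_\omega$ by adding one fjord in every tile of every level $n\ge-1$ with $\ell_n\ge M\ell_{n+1}$. Here the dams are geodesics of $\C\setminus\overline Z_\omega$. The base ends at the points of $\CP_{n+1}$ lying at distance $d(M)\ell_{n+1}$ or $d(M)\ell_{n+1}+\ell_{n+2}$ from the ends of the tile.

\begin{thm}[{\cite{DL}; see \cite[\S2.1]{DLi} for this form}]\label{thm:DL}
For every sufficiently large $M$ and every eventually-golden-mean $\omega$, the set $\wZ_\omega(M)$ is a quasidisk whose dilatation is bounded in terms of $M$.
\end{thm}

We regard $p_\omega$ as a quadratic-like map with $K=1$ by letting $\partial V$ be the appropriate level curve of the Green function of $\overline Z_\omega$. (The capacity of $\overline Z_\omega$ lies in $[1/8,2]$, so this curve is nearly round with radius at least $60$.) \emph{From now on, either $K\ge\bK_0$ or $F$ is such a polynomial.} In the latter case all levels are deep. We use freely the standard theory of quasiconformal (``qc'') and quasisymmetric maps \cite{A}.

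\subsection{Outer length}
Let $\Pi\colon\Sigma=\{0<\Im z<1\}\to V\setminus\overline Z$ be the universal covering that extends to a covering $\R\to\partial Z$. Its deck group is $K\Z$. Let $t\in\R$ be the lifted combinatorial coordinate, with $c_0$ at $t=0$, and let $\xi(t)\in\R$ be the corresponding boundary point of $\Sigma$. We choose the sign of $t$ so that $\xi$ increases, and we normalize $\xi(0)=0$. Then $\xi(t+1)=\xi(t)+K$. Subsets of $\partial Z$ and their lifts get the same names. The \emph{outer length} $\|J\|$ is the Euclidean length of $\xi(J)$.

\begin{lem}\label{lem:widths}
We have $\|J\|\le\W^{+,\ver}(J)\le\|J\|+2$. If $\|J\|<1$, then $\W^{+,\ver}(J)\le\pi/\log(1/\|J\|)$. If $|J|<1/3$, then
\[
1+\W_3^{+,\per}(J)\asymp1+\log^+(\lambda/\delta),
\]
where $\lambda=\min\{1,\|J\|,\|J^*\|\}$ and $\delta=\min\{\|L\|,\|R\|\}$.
\end{lem}

\begin{proof}
Let $\xi(J)=[x_1,x_2]$. For the upper bounds it suffices to consider the lifted curves starting on $[x_1,x_2]$. The three vertical estimates come from the vertical segments, from the Euclidean metric on $[x_1-1,x_2+1]\times[0,1]$, and from the metric $|dz|/|z-x_1|$ on $\{\|J\|<|z-x_1|<1\}$.

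The semicircles about the midpoint of the shorter flank with radii in $(\delta,\lambda)$ give the lower peripheral bound. For the upper bound, the roles of $J$ and $J^*$ are symmetric, so let $\|J\|\le\|J^*\|$. Decreasing $\delta$, assume that $\delta\le\lambda$. A lifted curve that ends on the right joins $(-\infty,x_2]$ to $[x_2+\delta,\infty)$. It meets $\{|z-x_2|\le\lambda\}$: at its starting point if $\lambda<1$, and when it passes over $x_2$ if $\lambda=1$. Hence it has length at least $1/2$ in the metric $|dz|/\max\{\delta,|z-x_2|\}$ restricted to $\{|z-x_2|\le2\lambda\}$. This metric has area $O(1+\log(\lambda/\delta))$. Curves that end on the left are treated in the same way.
\end{proof}

\subsection{Inverse branches}

\begin{lem}\label{lem:branch}
Let $P\subset\R$ be an open interval containing no lift of $c_1,\dots,c_j$, and let $t\mapsto t+s$ be a lift of $F^{-j}|\partial Z$. Then the map $\xi(t)\mapsto\xi(t+s)$ extends from $\xi(P)$ to a holomorphic map $G\colon\Sigma\to\Sigma$ with the following properties.
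\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i:cov} $\Pi\circ G$ is a universal covering of $O_j$.
\item\label{i:der} $G'(x)\le\coth(\pi\delta/4)$ for $x\in\xi(P)$, where $\delta=\dist(x,\partial\xi(P))$.
\item\label{i:off} If $P$ and $P'$ are adjacent intervals between consecutive critical values, then the boundary values of $G$ on $\xi(P')$ lie in the open strip $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Lift $\Pi$ under the covering $f^j\colon U^j\setminus\mathcal K_j\to V\setminus\overline Z$, choosing the lift $\phi$ whose boundary values on $\xi(P)$ lie in $\partial Z$. Then $\iota^j\circ\phi$ is a covering of $O_j$, and $G$ is its lift to $\Sigma$. This gives \ref{i:cov}.

Reflect $G$ in $\xi(P)$. The extension takes values in $S=\{|\Im z|<1\}$, and its domain contains the hyperbolic ball of $S$ about $x$ of radius $\pi\delta/2$. The hyperbolic density of $S$ is constant on $\R$, so the Schwarz lemma gives \ref{i:der}.

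The common endpoint of $P$ and $P'$ is the image of a simple critical point of $f^j$ on $\partial Z$. Near that point, $\mathcal K_j$ consists of two sectors, one of which is $\overline Z$. Each of the two complementary sectors has exactly one side on $\partial Z$. Thus the boundary values of $\phi$ leave $\overline Z$ as we enter $\xi(P')$. They do not return over $P'$, by uniqueness of path lifting. Since $\iota^j$ is injective on $\mathcal K_j$, we obtain \ref{i:off}.
\end{proof}

\subsection{Real bounds}

\begin{lem}\label{lem:real}
If $n$ is deep, then level $n$ intervals have outer length $O(1)$, and two such intervals at combinatorial distance $O(\ell_n)$ have comparable outer lengths. If $K\ge\bK_0$, then $\|T\|\succeq1$ for all $T\in\Til_m$.
\end{lem}

\begin{proof}
The bounds $\|I\|=O(1)$ and $\|T\|\succeq1$ follow from Theorem \ref{thm:DLL}\ref{i:a},\ref{i:b} and Lemma \ref{lem:widths}. The same results show that the flanks of a deep interval $I$ with $|I|<1/3$ have outer length $\succeq\|I\|$, provided that $\|I^*\|\succeq\|I\|$. This implies the asserted comparability. If $K\ge\bK_0$, then $|I|<1/3$ and $\|I^*\|=K-O(1)\ge1$, as required.

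For a polynomial, $\|\cdot\|$ is the harmonic measure from infinity. Hence $\|F^{-1}J\|\ge\|J\|/2$, where the preimage is taken in $\partial Z$. If $\ell_n\le1/10$, then $I^*$ contains the interior of $F^{-1}I$ or of $F^{-2}I$, so $\|I^*\|\ge\|I\|/4$. If $\ell_n>1/10$, then boundedly many forward images of $I$ cover $\partial Z$, so $\|I\|\asymp1$.
\end{proof}

\section{The first return map between critical values}\label{s:return}

In this section we fix a level $n\ge\max\{m,-1\}$ and describe the displacement of $F^{-q_{n+1}}$ in the external coordinate. Lemma \ref{lem:crit} gives its size at the critical values, and Proposition \ref{prop:shape} interpolates between them.

Write $\ell=\ell_{n+1}$. Passing to the mirror image of $F$ if needed, assume that $F^{-q_{n+1}}$ acts by $t\mapsto t+\ell$. Set
\[
u(x)=\xi(t+\ell)-\xi(t),\qquad x=\xi(t).
\]
We call $[x,x+u(x)]$ a \emph{step}. Level $n+1$ is deep, so steps that meet have comparable lengths. Therefore, for $t<t'$,
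\begin{equation}\label{eq:count}
1+\frac{t'-t}{\ell}\ \asymp\ 1+\int_{\xi(t)}^{\xi(t')}\frac{dx}{u(x)} .
\end{equation}

A \emph{gap} $[x_-,x_+]$ is the $\xi$-image of an interval between consecutive critical values of $F^{q_{n+1}}$. It is a tile of $\Til_n$ moved back by one step. Its \emph{scale} is $r=\min\{1,x_+-x_-\}$. By Lemma \ref{lem:real}, adjacent gaps have comparable scales and $u\preceq r$. Moreover, $r\asymp x_+-x_-$ if $n$ is deep, and $r\asymp1$ if $n=m$. On each gap, $x+u(x)$ extends to a branch $G$ as in Lemma \ref{lem:branch}.

\subsection{Displacement at critical values}

\begin{lem}\label{lem:crit}
For every gap, $u(x_-)\asymp u(x_+)\asymp r$.
\end{lem}

\begin{proof}
Suppose that the lower bound fails along a sequence of maps, levels, and endpoints. Translate the endpoint to $0$ and put $\delta=u(0)$, so that $\delta/r\to0$. Let $G_L$ and $G_R$ be the branches on the gaps to the left and to the right of $0$. We have
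\begin{equation}\label{eq:lin}
u(x)\preceq\delta+\min\{|x|,\,|x+u(x)|\}.
\end{equation}
Indeed, either a step adjacent to $[x,x+u(x)]$ lies between it and $0$, or $u(x)\asymp\delta$.

Choose $\rho$ with $\delta/\rho\to0$ and $\rho/r\to0$. The coordinate $\zeta=(e^{\pi z}-1)/(\pi\rho)$ identifies $\Sigma$ with the upper half-plane $\HH$, and the two gaps exhaust $\R_-$ and $\R_+$. After reflection, $G_R$ omits $(-\infty,0]$ and $G_L$ omits $[1,\infty)$. Along a subsequence, they converge to maps $\phi_R$ on $\C\setminus(-\infty,0]$ and $\phi_L$ on $\C\setminus[0,\infty)$. By \eqref{eq:lin}, $\phi_R(x)/x\asymp1$ on $\R_+$ and $\phi_L(x)/x\asymp1$ on $\R_-$. In particular, both limits are non-constant and send $\HH$ to itself.

By the Nevanlinna representation \cite{Do}, $\phi_R(s\zeta)/s\to b_R\zeta$ locally uniformly on the slit plane as $s\to+\infty$. Here $b_R>0$ by the estimate on $\R_+$. The same holds for $\phi_L$. Multiplying $\rho$ by a sufficiently slowly growing factor, we may thus assume that
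\[
G_R\to b_R\zeta,\qquad G_L\to b_L\zeta,\qquad b:=b_R/b_L>0.
\]

By Hurwitz's theorem, $G_R(\ii)=G_L(\zeta_1)$ for some $\zeta_1\to b\ii$. The maps $\Pi\circ G_R$ and $\Pi\circ G_L$ are universal coverings of the same domain. Hence there is a M\"obius automorphism $\gamma$ of $\HH$ with $\gamma(\ii)=\zeta_1$ and $\Pi\circ G_R=\Pi\circ G_L\circ\gamma$. By uniqueness of lifts, $G_R=G_L\circ\gamma$. Then $\gamma'(\ii)\to b$, so $\gamma\to b\zeta$, and $\gamma(1)$ eventually lies inside the right gap. At this point $G_L$ has the real boundary value $G_R(1)$. This contradicts Lemma \ref{lem:branch}\ref{i:off}.
\end{proof}

\subsection{The shape of the displacement}
By Lemma \ref{lem:crit}, there is an absolute $c\in(0,1)$ such that $u\ge cr$ within distance $cr$ of $x_\pm$. Let $u_*=u(x_*)$ be the minimum of $u$ on the gap. We call the gap \emph{flat} if $u_*\ge cr/2$; then $u\asymp r$ on it. Otherwise $|x_*-x_\pm|>cr$.

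\begin{prop}\label{prop:shape}
On a gap that is not flat, there is a continuous function $\sigma>0$ such that
\begin{equation}\label{eq:shape}
u(x)\asymp u_*+\sigma(x)\min\{1,|x-x_*|/r\}^2
\end{equation}
and
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i:slow} $\sigma(x_\pm)\asymp r$, and $\sigma(x)\asymp\sigma(x')$ if $|x-x'|\le r$;
\item\label{i:grow} $\sigma(x')\ge e^{\pi(x'-x)}\sigma(x)$ if $x_*\le x\le x'$;
\item\label{i:decay} $u(x')\preceq u(x)$ if $x\le x'\le x_*$.
\end{enumerate}
\end{prop}

\begin{proof}
In the coordinate $\zeta=e^{\pi z}$, the branch $G$ becomes a map $P\colon\HH\to\HH$, and $P(\zeta)=e^{\pi u}\zeta$ on the gap. Let $\beta$ be the measure in its Nevanlinna representation
\[
P(\zeta)=b_0+b_1\zeta+\int\Big(\frac1{s-\zeta}-\frac s{1+s^2}\Big)\,d\beta(s).
\]
It has no mass inside the gap. The tangent line of $P$ at $\zeta_*=e^{\pi x_*}$ is $e^{\pi u_*}\zeta$. Therefore
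\[
P(\zeta)-e^{\pi u_*}\zeta=(\zeta-\zeta_*)^2\int\frac{d\beta(s)}{(s-\zeta)(s-\zeta_*)^2}.
\]
In particular $\beta\ne0$. Dividing by $\zeta$, we obtain
\[
e^{\pi u(x)}-e^{\pi u_*}=\kappa(x)\sinh^2\tfrac\pi2(x-x_*),
\]
where $\kappa$ is $4\zeta_*$ times the last integral. Inside the gap, $\kappa$ is non-negative and strictly increasing, hence positive. Put $\sigma(x)=r^2e^{\pi|x-x_*|}\kappa(x)$. Since $u$ is bounded,
\[
u(x)-u_*\asymp\sigma(x)\min\{1,|x-x_*|/r\}^2 .
\]
This proves \eqref{eq:shape}, and \ref{i:grow} follows from the monotonicity of $\kappa$.

The last display also shows that $\sigma\asymp r$ within distance $cr/2$ of $x_\pm$. At any other point $x$, the function $\kappa$ is holomorphic on the disk of radius $cr/2$ about $x$. It omits $(-\infty,0]$ there, because $\Im\kappa(z)$ has the sign of $\Im z$. The Schwarz lemma gives $(\log\kappa)'(x)\preceq1/r$, and \ref{i:slow} follows.

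Finally, let $x<x'\le x_*$. If $u(x)\ge cr$, then \ref{i:decay} is clear. If $u(x)<cr$, we claim that $u(x')\le u(x)$. Otherwise a value $b$ slightly above $u(x)$ is taken in each of the intervals $(x_-,x)$, $(x,x')$, $(x',x_*)$, $(x_*,x_+)$. Then $P(\zeta)-e^{\pi b}\zeta$ has four zeros. This is impossible, as $P'''=6\int(s-\zeta)^{-4}d\beta>0$.
\end{proof}

\subsection{Parabolic gates}

\begin{lem}\label{lem:gate}
Let $x_*-x_0\asymp x_1-x_*\asymp r$ and $D\ge1$. Suppose that $u_*\preceq r/D$, and that $u\asymp u_*+(x-x_*)^2/(rD)$ on $[x_0,x_1]$. Then $u(x)\asymp rD/(D+j)^2$ on $[x_0,x_1]$, where $j$ is the smaller of the numbers of steps from $x$ to $x_0$ and from $x$ to $x_1$.
\end{lem}

\begin{proof}
Rescale so that $r=1$ and $x_*=0$, and write $u_*=\varepsilon^2/D$. Then $\varepsilon\preceq1$ and $u\asymp(\varepsilon+|x|)^2/D$. By \eqref{eq:count}, the number $j'$ of steps from $x$ to the endpoint on the same side of $0$ satisfies $D+j'\asymp D/(\varepsilon+|x|)$. For the other endpoint, $D+j''\asymp D/\varepsilon$. Hence $D+j\asymp D/(\varepsilon+|x|)$.
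\end{proof}

\begin{cor}\label{cor:Y}
Let $n$ be deep. If $I$ and $I'$ are intervals of levels $n$ and $n+1$ that contain $t$, then
\[
\|I'\|/\|I\|\asymp\big(1+\dist(t,\CP_n)/\ell_{n+1}\big)^{-2}.
\]
\end{cor}

\begin{proof}
Here $x_+-x_-\asymp r\asymp\|I\|$. A flat gap consists of $O(1)$ steps. On any other gap $\sigma\asymp r$, and Lemma \ref{lem:gate} applies to the whole gap with $D=1$.
\end{proof}

\section{Equidistribution on shallow and transitional levels}\label{s:equi}

We now apply Section \ref{s:return} with $n=m$; from here on, $u$, steps, and gaps refer to this level, and $\ell=\ell_{m+1}$. Lemma \ref{lem:crit} implies that pullbacks hardly increase outer lengths. Theorem \ref{thm:exact} follows by averaging over an orbit, and Theorem \ref{thm:profile} follows by counting steps in one gap.

\subsection{Pullbacks}

\begin{lem}\label{lem:pull}
Let $K\ge\bK_0$ and $0\le j\le q_{m+1}$.
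\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i:mult} If $I$ has level $m+1$, then $\|F^{-j}I\|\preceq\|I\|$.
\item\label{i:add} If $J$ contains at most two critical values of $F^j$, then $\|F^{-j}J\|\le\|J\|+O(1)$.
\item\label{i:long} Every level $m$ interval has outer length $\succeq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Each critical value of $F^j$ is an endpoint of a gap. By Lemma \ref{lem:crit}, the two steps adjacent to it have length $\asymp1$. Their pullbacks are steps, so they have length $O(1)$. Outside these critical steps, Lemma \ref{lem:branch}\ref{i:der} gives $G'\le1+O(e^{-\pi\delta/2})$, where $\delta$ is the distance to the critical values of $F^j$.

If $I$ meets a critical step, then $\|I\|\asymp1$ and \ref{i:mult} is clear. Otherwise \ref{i:mult} follows from the bound on $G'$. In \ref{i:add}, the interval $J$ meets at most three intervals between consecutive critical values, and the integral of $e^{-\pi\delta/2}$ over each of them is bounded. Finally, a level $m$ interval contains a step lying within $O(1)$ steps of an endpoint of a gap, which gives \ref{i:long}.
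\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}
If $K<\bK_0$ or $n>m$, then $\ell_nK=O(1)$, and the statement is Theorem \ref{thm:DLL}\ref{i:a}. So let $K\ge\bK_0$ and $0\le n\le m$. Denote by $E_n$ the supremum of $\big|\|I\|-\ell_nK\big|$ over the level $n$ intervals. By Lemma \ref{lem:real}, $E_{m+1}=O(1)$.

Let $I$ have level $n$ and put $q=q_{n+1}$. The intervals $F^jI$, $0\le j<q$, have disjoint interiors, and their complement consists of $q_n$ intervals of level $n+1$. The same is true of the intervals $F^{-j}I$. By \eqref{eq:arith},
\[
\Big|\frac1q\sum_{j=0}^{q-1}\|F^{\pm j}I\|-\ell_nK\Big|\le\frac{q_n}{q_{n+1}}E_{n+1}.
\]
The points $c_1,\dots,c_q$ are $\ell_n$-separated. Thus Lemma \ref{lem:pull}\ref{i:add} gives an absolute $C$ with
\[
\|F^{-j}I\|-C\le\|I\|\le\|F^jI\|+C,\qquad0\le j<q.
\]
Averaging over $j$, we get $E_n\le C+(q_n/q_{n+1})E_{n+1}$. Hence
\[
E_n\le C\sum_{s\ge n}\frac{q_n}{q_s}+E_{m+1}\le4C+E_{m+1}=O(1).
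\]
By Lemma \ref{lem:widths}, $\W^{+,\ver}(I)=\ell_nK+O(1)$. The flanks of $I$ have outer length $\succeq1$ by Lemma \ref{lem:pull}\ref{i:long}, so $\W_3^{+,\per}(I)=O(1)$. (This family is empty if $|I|\ge1/3$.) It remains to note that $\W^{+,\ver}\le\W_3^+\le\W^{+,\ver}+\W_3^{+,\per}$. \qed

\subsection{Proof of Theorem \ref{thm:profile}}
We will find $k_0,k_1,\varrho$ such that
\begin{equation}\label{eq:cells}
\|T_k\|\asymp\nu_k\qquad\text{for all }T\in\Til_m\text{ and }1\le k\le a.
\end{equation}
Then $\|J\|\asymp\nu(J)$ whenever $|J|\ge\ell$, because $J$ is covered with multiplicity at most two by its level $m+1$ subintervals. The theorem then follows from Lemma \ref{lem:widths} and from $K=\sum_T\|T\|\asymp q_{m+1}\sum_k\nu_k$.

For any $T,T'\in\Til_m$, some $F^{-j}$ with $0\le j<q_{m+1}$ sends the initial point of $T$ to within one step of the initial point of $T'$. By Lemma \ref{lem:pull}\ref{i:mult}, $\|T'_k\|\preceq\|T_k\|$, and by symmetry these lengths are comparable. So it is enough to treat one tile $T$. Write $u_k=\|T_k\|$, and let $[x_-,x_+]$ be the corresponding gap. If it is flat, take $k_0=k_1=a$ and $\varrho\equiv1$. Otherwise, define $x_0\le x_1$ as follows.
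\begin{itemize}
\item If $\sigma(x_*)\ge u_*$, put $x_0=x_*-cr$ and $x_1=x_*+cr$.
\item If $\sigma(x_*)<u_*$, let $x_0=x_1$ be the point to the right of $x_*$ at which $\sigma=u_*$, or $x_+$ if there is no such point.
\end{itemize}
Recall that $r\asymp1$. In both cases Proposition \ref{prop:shape} shows that $u\asymp u_*+\sigma$ outside $(x_0,x_1)$. Thus $u$ changes there by a bounded factor over distances at most $1$, and $u(x_0)\asymp u(x_1)$. Moreover, $u\asymp\sigma$ on $[x_1,x_+]$, and $u(x')\preceq u(x)$ for $x\le x'\le x_0$. Let $k_0$ and $k_1$ be the indices of the cells of $T$ nearest to $x_0$ and $x_1$.

\emph{The range $k\ge k_1$.} For $x\in[x_1,x_+]$, Proposition \ref{prop:shape}\ref{i:slow},\ref{i:grow} gives
\[
1+\int_x^{x_+}\frac{ds}{u(s)}\asymp\frac1{u(x)}.
\]
By \eqref{eq:count}, $1/u_k\asymp a+1-k$. In particular $u_{k_0}\asymp u_{k_1}\asymp1/D$.

\emph{The range $k_0<k\le k_1$.} It is empty in the second case. In the first case $u_*\le\sigma(x_*)\asymp1/D$, and Lemma \ref{lem:gate} gives \eqref{eq:cells}.

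\emph{The range $k\le k_0$.} Put $b_k=\max_{j\le k}u_1/u_j$. This sequence is non-decreasing, $b_1=1$, and $b_k\asymp1/u_k$. Set
\[
\varrho(k)=\min_{j\le k}\,(b_j+k-j).
\]
Since $\varrho(k+1)=\min\{\varrho(k)+1,b_{k+1}\}$, the function $\varrho$ is non-decreasing and $1$-Lipschitz, and $\varrho(k)\le b_k$. Let $j\le k$. If $T_j$ and $T_k$ are within outer distance $1$, then $b_j\asymp b_k$. Otherwise $1+k-j\succeq1/u_k$ by \eqref{eq:count}. Hence $\varrho(k)\asymp1/u_k$, which completes the proof. \qed

\section{Regularization on the transitional level}\label{s:reg}

Let $K\ge\bK_0$. We first prove that $\wZ$ is almost invariant, which fixes $N$. We then describe $\partial\wZ$ in the external coordinate and estimate the widths rel $\wZ$.

\subsection{Almost invariance}
The next lemma is Item \ref{i:inv} of Theorem \ref{thm:disk}. Its constants do not depend on $N$.

\begin{lem}\label{lem:inv}
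Let $N$ be large and $|j|\le q_{m+1}$. Then $F^j$ is injective on $\wZ$. In $\Sigma$, every level $m$ dam has diameter $\asymp1/N$, and its image under $F^j$ is within Hausdorff distance $O(N^{-2})$ of a level $m$ dam.
\end{lem}

\begin{proof}
Let $B$ be a level $m$ base. By \eqref{eq:cells}, $\|B\|\asymp1/N$, the steps at the ends of $B$ have length $O(N^{-2})$, and $B$ is at outer distance $\succeq1$ from the first and last three cells of its tile. The dam is $O(N^{-2})$-close to the semicircle over $\xi(B)$.

For $0\le j\le q_{m+1}$, the map $F^{-j}$ permutes the level $m$ bases up to a shift by one step. Its branch $G$ is real-symmetric and satisfies $|\Im G|<1$ on a disk of definite radius about $\xi(B)$. So $G''=O(1)$ on a smaller definite disk. The mean of $G'$ over $\xi(B)$ is $\asymp1$. Hence, for large $N$, the map $G$ is univalent with $|G'|\asymp1$ on a definite disk about $\xi(B)$, and it is $O(N^{-2})$-close to an affine map near the fjord. This proves the statement about dams for $F^{-j}$ and, after inverting $G$, for $F^j$.

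Take $j=q_{m+1}$. The fjord in Theorem \ref{thm:DLL}\ref{i:d} contains a half-disk of definite radius about $\xi(B)$, and so does its image under $G$. For large $N$, this half-disk contains the fjord over $B$. Thus $\wZ\subset\Xi_m$, and injectivity follows.
\end{proof}

From now on $N$ is fixed, and constants may depend on it.

\subsection{Outer geometry of $\wZ$}
A point $t$, or $\xi(t)$, is \emph{exposed} if it is not interior to any base. Let $\wS$ be the set of $z\in\Sigma\cup\R$ with $\Pi(z)\notin\intr\wZ$, and let $\Gamma$ be its lower boundary. Bases have bounded outer length. Therefore every dam is a graph over its base, has height less than $1/2$, and is sent to a semicircle by the map $e^{\pi z}$ with bounded distortion.

\begin{lem}\label{lem:turning}
The curve $\Gamma$ is a graph over $\R$ and has bounded turning: its arc between $z_1$ and $z_2$ has diameter $O(|z_1-z_2|)$. The same holds for the lifted boundary of $\wZ_\omega(M)$, with a constant depending on $M$.
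\end{lem}

\begin{proof}
An endpoint of a level $n$ base $B$ is a point $c_j$ with $|j|\le q_{n+2}$. So it is within $\ell_{n'+1}$ of $\CP_{n'}$ for every $n'>n$. Consequently, bases are nested or disjoint, and $\Gamma$ consists of the exposed points and the dams over maximal bases. Moreover, if a base $B'$ of level $n'\ge n$ is disjoint from $B$, then a level $n'+1$ interval adjacent to $B'$ lies between them. By Corollary \ref{cor:Y} or \eqref{eq:cells}, it has outer length $\succeq\|B'\|$. Hence
\begin{equation}\label{eq:sep}
\dist(\xi(B),\xi(B'))\succeq\min\{\|B\|,\|B'\|\}
\end{equation}
for any two disjoint bases.

Let $\Re z_1<\Re z_2$. The claim is clear if both points lie on one dam. Otherwise, let $y_1\le y_2$ be the first and the last exposed points of the arc. The subarc between them has diameter $O(y_2-y_1)$. By \eqref{eq:sep}, $\min\{\Im z_1,\Im z_2\}\preceq y_2-y_1\le|z_1-z_2|$. So both heights are $O(|z_1-z_2|)$. The same bound then holds for $|z_s-y_s|$, $s=1,2$, and for the diameters of the two remaining subarcs.
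\end{proof}

\begin{lem}\label{lem:even}
There is an absolute $c'>0$ such that, if $t$ is exposed and $u=u(\xi(t))$, then all steps within combinatorial distance $(2+c'/u)\ell$ of $t$ have length $\asymp u$.
\end{lem}

\begin{proof}
Extend $\varrho$ by a constant to $k>k_0$, and put $\tilde\varrho(k)=\min\{\varrho(k),D,a+1-k\}$. This function is $1$-Lipschitz and equals $1$ at $k=1$ and $k=a$. By \eqref{eq:nu}, $1/\nu_k\asymp\tilde\varrho(k)$ as long as $\min\{k-k_0,k_1-k\}\le3ND$. For the cell $T_k$ containing $t$, this minimum is at most $2ND$. Hence $\nu_{k'}\asymp\nu_k$ for $|k'-k|\le\tilde\varrho(k)/2$. Now apply \eqref{eq:cells} and Lemma \ref{lem:real}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disk}\ref{i:widths}]
Let $\xi(J)=[x_1,x_2]$. Since $\Gamma$ is a graph of height less than $1/2$, the argument of Lemma \ref{lem:widths} gives
\[
\|J\|\le\W_{\wZ}^{+,\ver}(J)\le4(\|J\|+2).
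\]
As $\|J\|\asymp\nu(J)$, this is the vertical estimate. If $|J|\ge\ell_m$, then $\|J\|\asymp|J|K$ by Lemma \ref{lem:pull}\ref{i:long} and the proof of Theorem \ref{thm:exact}, and we recover Case (C).

Put $\lambda=\min\{1,\|J\|\}$. Lemma \ref{lem:even} at $x_2$ shows that $\lambda$ and $\min\{1,\|R\|\}$ are both comparable to $\min\{1,u(x_2)|J|/\ell\}$. Consider a lifted peripheral curve that ends on the right. By Lemma \ref{lem:turning}, its endpoints are at distance $\succeq\lambda$ from each other. It meets the disk $\{|z-x_2|\le C\lambda\}$ for an absolute $C$: at its starting point if $\lambda<1$, and when it passes over $x_2$ if $\lambda=1$. So it has Euclidean length $\succeq\lambda$ inside the concentric disk of radius $2C\lambda$. These curves therefore have width $O(1)$. The same holds on the left.
\end{proof}

\section{Uniform quasiconformality}\label{s:qc}

So far we have seen $\partial\wZ$ only from the outside. To see it from the inside, we compare $F$ with the polynomial $p_\omega$, where
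\[
\omega=\ell_{m+2}/\ell_{m+1}.
\]
One step of $F$ will correspond to one turn around $Z_\omega$. A piece of $\partial Z$ of unit outer length can contain arbitrarily many steps, so we use the logarithmic lift of the dynamical plane of $p_\omega$ (\S\ref{ss:model}). The comparison yields qc charts of definite size along $\Gamma$ (\S\ref{ss:charts}). The proximity of $\partial V$ then turns these local bounds into a global one (\S\ref{ss:global}). Objects associated with $p_\omega$ carry a prime.

\subsection{A criterion for quasisymmetry}

\begin{lem}\label{lem:qs}
Let $\xi_1,\xi_2$ be increasing homeomorphisms of $\R$. Write $\|J\|_s$ for the length of $\xi_s(J)$, and $\chi(J)=\|J\|_1/\|J\|_2$. Let $W$ be an interval, and let $|W|=\lambda_0>\lambda_1>\dots$ satisfy $\lambda_{j+2}\le\lambda_j/2$. Assume that for all $j$
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i:q1} $\|I\|_2\asymp\|I'\|_2$ for adjacent intervals of length $\lambda_j$;
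\item\label{i:q2} $\chi(I')\asymp\chi(I)$ whenever $I'\subset I\subset W$ have lengths $\lambda_{j+1}$ and $\lambda_j$.
\end{enumerate}
Then $\xi_1\circ\xi_2^{-1}$ is uniformly quasisymmetric on $\xi_2(W)$.
\end{lem}

\begin{proof}
Let $J,J'\subset W$ be adjacent, with $\|J\|_2=\|J'\|_2$ and $|J|\ge|J'|$. Choose $j$ with $\lambda_{j+1}<|J\cup J'|\le\lambda_j$. Then $|J|\ge\lambda_{j+3}$. For $s\ge3$, let $I_s\subset J$ be the interval of length $\lambda_{j+s}$ adjacent to $J'$. By \ref{i:q1}, the ratio $\|I_{s+2}\|_2/\|I_s\|_2$ is bounded away from $1$, and $|J'|\le\lambda_{j+s}$ implies $\|J'\|_2\preceq\|I_s\|_2$. Hence $|J'|>\lambda_{j+s}$ for some bounded $s$.

Take $I\subset W$ of length $\lambda_j$ containing $J\cup J'$. By \ref{i:q2}, all subintervals of $I$ of length $\lambda_{j+s}$ have $\chi\asymp\chi(I)$. Each of $J$ and $J'$ is a union of such subintervals with multiplicity at most two. So $\chi(J)\asymp\chi(J')$, that is, $\|J\|_1\asymp\|J'\|_1$.
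\end{proof}

\subsection{The logarithmic model}\label{ss:model}
Lift the dynamical plane of $p_\omega$ by $w\mapsto e^{-2\pi\ii w}$. The outer and inner Riemann maps of $\overline Z_\omega$ lift to embeddings
\[
\Pi'\colon\{\Im z\ge0\}\to\C,\qquad\Lambda'\colon\{\Im z\le0\}\to\C,
\]
with $\Lambda'=\Pi'\circ\xi'$ on $\R$. They commute with $z\mapsto z+1$, and their images cover $\C$. Note that $\xi'$ fixes the integers. Let $\wH(M)$ be the closed region above the lifted boundary of $\wZ_\omega(M)$ in the domain of $\Pi'$. Put
\[
X(b)=\{t\in\R:\ \dist(t,\CP'_n)\le b\,\ell'_{n+1}\ \text{ for all }n\ge-1\}.
\]
The exposed points of $\wZ_\omega(M)$ lie in $X(M+1)$. Conversely, all points of $X(b)$ are exposed when $d(M)\ge b$. The reflection $t\mapsto-t$ and the rotation $p_\omega$ move each $\CP'_n$ by Hausdorff distance at most $\ell'_{n+1}$. So both send $X(b)$ into $X(b+1)$.

If $R$ is a qc homeomorphism of $\C$, of either orientation, with $R(w+1)=R(w)\pm1$, then
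\begin{equation}\label{eq:eta}
|R^{\pm1}(w)-R^{\pm1}(w')|\le\eta(|w-w'|),\qquad\eta(s)=C\max\{s,s^{1/C}\},
\end{equation}
where $C$ depends only on the dilatation. For $s\le1$ this is quasisymmetry, and the general case follows by subdivision.

\begin{lem}\label{lem:model}
For large $M$, the restriction $\Pi'|\wH(M)$ extends to a qc homeomorphism $\Psi'$ of $\C$ that commutes with $z\mapsto z+1$. Its dilatation is bounded in terms of $M$.
\end{lem}

\begin{proof}
Constants in this proof depend on $M$. By Lemma \ref{lem:turning} and Theorem \ref{thm:DL}, the outer Riemann map of $\overline Z_\omega$ restricts to a conformal map between the exteriors of two uniform quasidisks, the second being $\wZ_\omega(M)$. This restriction extends to a uniformly qc map $\Phi_M$ of $\C$. Its derivative at infinity has modulus $\asymp1$, so $\Phi_M$ is uniformly bi-H\"older on bounded sets.

We claim that $\dist(0,\partial\wZ_\omega(M))\succeq1$. Let $y\in\partial Z_\omega$ be exposed. By Corollary \ref{cor:Y} with $n=-1$, both arcs between $y$ and $p_\omega(y)$ have outer length $\succeq1$. Both points are exposed for a threshold $M_1$ with $d(M_1)\ge M+2$. The bi-H\"older bound for $\Phi_{M_1}$ gives $|p_\omega(y)-y|\succeq1$, and so $|y|\succeq1$. A point of a dam at small height in the external coordinate is close to an exposed point. A point at definite height is at definite distance from $\overline Z_\omega\ni0$ by Koebe's theorem. This proves the claim.

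We can therefore modify $\Phi_M$ inside the quasidisk, with bounded dilatation, so that it fixes $0$. Let $\Psi'$ be its lift.
\end{proof}

\begin{lem}\label{lem:rays}
If $t\in X(b)$, $j\in\Z$, and $|t-j|\ge1$, then the distance from $\Lambda'(t)$ to the internal ray $\Lambda'(j-\ii\R_+)$ is $\succeq|t-j|$, with a constant depending on $b$.
\end{lem}

\begin{proof}
We may assume that $j=0$. By Corollary \ref{cor:Y}, Lemma \ref{lem:qs} applies to $\xi_1(t)=-\xi'(-t)$ and $\xi_2=\xi'$, with the scales $|W|,1,\ell'_0,\ell'_1,\dots$ for any long $W$. So $t\mapsto-t$ is uniformly quasisymmetric in the external coordinate. Transfer its Beurling--Ahlfors extension by $\Pi'$, and transfer $z\mapsto-\bar z$ by $\Lambda'$. The two maps agree on $\Lambda'(\R)$, which is locally a quasiarc and hence removable. We obtain a uniformly qc orientation-reversing homeomorphism $R$ of $\C$ with $R(w+1)=R(w)-1$. It fixes every point $w$ of the ray.

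Put $y=\Lambda'(t)$, so that $R(y)=\Lambda'(-t)$. Take $\Psi'$ for a threshold with $d(M)\ge b+1$. Then $y$ and $R(y)$ are the $\Psi'$-images of $\xi'(t)$ and $\xi'(-t)$. Applying \eqref{eq:eta} to $\Psi'$ and to $R$, we get
\[
|t|\preceq|y-R(y)|\le|y-w|+\eta(|y-w|).\qedhere
\]
\end{proof}

\subsection{Charts along $\partial\wZ$}\label{ss:charts}
To a level $n'\ge-1$ of $p_\omega$ we associate the deep level $n$ of $F$ given by $n=n'+m+2$ if $\omega<1/2$, and by $n=n'+m+3$ if $\omega>1/2$. With $\ell=\ell_{m+1}$, we then have $\ell_{n+1}=\ell\,\ell'_{n'+1}$ and $\ell_n\asymp\ell\,\ell'_{n'}$.

\begin{lem}\label{lem:match}
Let $v\in\CP_m$ and $\tau(t)=v+\ell t$. If $|t|=O(\ell_m/\ell)$, then for all $n'\ge-1$
\[
\dist(\tau(t),\CP_n)/\ell_{n+1}=\dist(t,\CP'_{n'})/\ell'_{n'+1}+O(1).
\]
\end{lem}

\begin{proof}
The numbers $\ell_{m+1}$ and $\ell_{m+2}$ generate $\Z+\theta\Z$. So $\tau$ maps the lifted critical orbit $\Z+\omega\Z$ of $p_\omega$ onto that of $F$. Let $v$ be a lift of $c_{j_0}$ and let $y=s+k\omega$, where $s,k\in\Z$. By \eqref{eq:arith}, $\tau(y)$ is a lift of $c_j$ with
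\[
j=j_0\pm(sq_{m+1}-kq_{m+2})=j_0\pm(yq_{m+1}-k/\ell).
\]
For $|y|=O(\ell_m/\ell)$ this gives $|j|=(|k|+O(1))/\ell$. Since $q_{n+1}\asymp q'_{n'+1}/\ell$, we have $j=O(q_{n+1})$ if and only if $k=O(q'_{n'+1})$. Every $c_j$ with $j=O(q_{n+1})$ is within $O(\ell_{n+1})$ of $\CP_n$, and likewise for $p_\omega$. Apply this to the points of $\CP'_{n'}$ and of $\tau^{-1}(\CP_n)$ nearest to $t$; both are within distance $2$ of $t$.
\end{proof}

A \emph{chart} on a round disk $\Delta\subset\{\Im z<1\}$ is a uniformly qc embedding $\Psi\colon\Delta\to V\setminus\{\alpha\}$ that equals $\Pi$ on $\Delta\cap\wS$ and sends $\Delta\setminus\wS$ into $\intr\wZ$.

\begin{prop}\label{prop:chart}
There is an absolute $\rho>0$ such that the disk $\Delta$ of radius $\rho$ about any exposed point $x_0=\xi(t_0)$ carries a chart.
\end{prop}

\begin{proof}
\emph{Step 1: matching the external coordinates.} Let $v\in\CP_m$ be nearest to $t_0$, and write $t_0=\tau(t_0')$ and $x_0'=\xi'(t_0')$. With $c'$ from Lemma \ref{lem:even}, put
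\[
k=\lceil c'/u(x_0)\rceil,\qquad W=\big[\lfloor t_0'\rfloor-k,\ \lceil t_0'\rceil+k\big].
\]
All steps in $\tau(W)$ have length $\asymp1/k$. Hence both endpoints of $\xi(\tau(W))$ are at distance $\asymp1$ from $x_0$. By Lemma \ref{lem:pull}\ref{i:long}, $|\tau(W)|=O(\ell_m)$, so Lemma \ref{lem:match} holds on $W$.

Apply Lemma \ref{lem:qs} to $\xi_1=\xi\circ\tau$ and $\xi_2=\xi'$ with the scales $|W|,1,\ell'_0,\ell'_1,\dots$. Condition \ref{i:q1} follows from Lemma \ref{lem:real} and periodicity. Condition \ref{i:q2} holds for $j=0$ by the previous paragraph, and for $j\ge1$ by Corollary \ref{cor:Y} and Lemma \ref{lem:match}. Thus $\xi\circ\tau\circ(\xi')^{-1}$ is uniformly quasisymmetric on $\xi'(W)=W$. Extend this restriction to a uniformly qc homeomorphism $H$ of $\C$ preserving $\HH$.

\emph{Step 2: choosing the threshold.} The constants so far do not involve $M$. Let $B'\subset W$ be a level $n'$ base of $\wZ_\omega(M)$. By Lemma \ref{lem:match}, $\tau(B')$ is at distance at least $(d(M)-O(1))\ell_{n+1}$ from $\CP_n$. For large $M$ we have $\ell_n>\bM\ell_{n+1}$, and $\tau(B')$ lies in the base $B$ of a tile $T\in\Til_n$. By Corollary \ref{cor:Y}, $\tau(B')$ has outer length $O(\|T\|/d(M))$, while its outer distance to the ends of $B$ is $\succeq\|T\|$. By quasisymmetry, the $H$-image of the fjord over $B'$ has diameter $O(\|T\|/d(M))$. Fix an absolute $M$ so large that this image lies strictly below the dam over $B$, and write $\wH=\wH(M)$. Then
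\begin{equation}\label{eq:above}
\Re z'\in W\ \text{ and }\ H(z')\in\wS\quad\Longrightarrow\quad z'\in\wH .
\end{equation}
In particular $x_0'\in\wH$, and so $t_0'\in X(M+1)$.

\emph{Step 3: gluing.} Let $\Psi'$ be given by Lemma \ref{lem:model}. Let $Q$ be the domain formed by the $\Pi'$- and $\Lambda'$-images of the two closed halves of the strip $\{\Re z\in\intr W\}$. It is bounded by the two internal rays and the two outer rays at the endpoints of $W$. The outer rays are $\Psi'$-images of vertical half-lines, because integers are exposed. By Lemma \ref{lem:rays} and \eqref{eq:eta}, $\partial Q$ is at distance $\succeq k$ from $\Psi'(x_0')\in Q$. By quasisymmetry, $H^{-1}(\Delta)$ lies within $\varepsilon k$ of $x_0'$, where $\varepsilon\to0$ as $\rho\to0$. So, for a small absolute $\rho$,
\[
\Re H^{-1}(\Delta)\subset W\qquad\text{and}\qquad\Omega:=\Psi'(H^{-1}(\Delta))\subset Q.
\]

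Let $\Lambda\colon\{\Im z\le0\}\to\overline Z\setminus\{\alpha\}$ be the lifted linearizing coordinate, so that $\Lambda=\Pi\circ\xi$ on $\R$. Define $\Theta$ on $\Omega$ by
\[
\Theta(\Lambda'(z'))=\Lambda(v+\ell z'),\qquad\Theta(\Pi'(z'))=\Pi(H(z')).
\]
In the second formula there are two possibilities. If $z'\in\wH$, then $H(z')\in\Delta$. Otherwise $z'$ lies in a fjord based in $W$, and $H(z')$ lies in a fjord of $\wZ$ by Step 2. In both cases $H(z')$ belongs to $\Sigma\cup\R$ and is within $O(1)$ of $x_0$. Since $\bK_0$ is large, $\Pi$ is injective on such points, and $|\tau(W)|<1$. The two formulas agree on $\Lambda'(W)$, which is removable. Hence $\Theta$ is a uniformly qc embedding into $V\setminus\{\alpha\}$.

Put $\Psi=\Theta\circ\Psi'\circ H^{-1}$. By \eqref{eq:above}, $\Psi=\Pi$ on $\Delta\cap\wS$. Conversely, suppose that $\Psi(z)\notin\intr\wZ$. Then $\Psi'(H^{-1}(z))=\Pi'(z')$ with $\Re z'\in W$ and $H(z')\in\wS$. By \eqref{eq:above}, $\Pi'(z')=\Psi'(z')$, and so $z=H(z')\in\wS$.
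\end{proof}

\subsection{Proof of Theorem \ref{thm:disk}\ref{i:qc}}\label{ss:global}
Every $z\in\Gamma$ is within $O(\Im z)$ of an exposed point. If $\Im z\succeq1$, then $\Pi$ itself is a chart on a definite disk about $z$. So, by Proposition \ref{prop:chart}, there is an absolute $\rho_1>0$ such that the disk of radius $2\rho_1$ about any $z\in\Gamma$ carries a chart $\Psi$. This chart is uniformly quasisymmetric on the concentric disk of radius $\rho_1$.

Identify $(V,\alpha)$ with $(\Disk,0)$, and extend $\Pi$ to $\{0<\Im z<2\}$ by reflection in the unit circle. The extension is univalent on vertical strips of width less than $K$. Put
\[
e(x)=\Pi(x+\ii)\in\partial\Disk,\qquad s(x)=|e'(x)|.
\]
By Koebe's theorem, $s(x)\asymp s(x')$ when $|x-x'|\le1$. Let $z\in\Gamma$ and $x=\Re z$. The points $z+\ii\rho_1/4$ and $z+\ii\rho_1/2$ lie in $\wS$. Again by Koebe's theorem, their images are at distance $\asymp s(x)$ from each other and at distance $O(s(x))$ from $e(x)$. The quasisymmetry of $\Psi$ now yields two facts. First,
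\begin{equation}\label{eq:near}
|\Pi(z)-e(x)|\preceq s(x).
\end{equation}
Second, for every $\delta\le\rho_1$, the $\Psi$-image of the $\delta$-disk about $z$ contains the disk of radius $c(\delta)s(x)$ about $\Pi(z)$, where $c(\delta)>0$.

Charts omit $0$. Therefore $|\Pi(z)|\succeq s(x)$, while $|\Pi(z)|\ge1-O(s(x))$ by \eqref{eq:near}. Hence $|\Pi(z)|\succeq1$, and $\wZ$ contains a definite disk about $0$.

By Ahlfors' criterion, it remains to join any two points $y_j=\Pi(z_j)$, $j=1,2$, of $\partial\wZ$ by an arc of $\partial\wZ$ of diameter $O(|y_1-y_2|)$. Write $x_j=\Re z_j$ and fix a small absolute $\delta$.

Suppose that $|y_1-y_2|<c(\delta)s(x_1)$. Then $y_2$ is the image of a point within $\delta$ of $z_1$ under the chart at $z_1$. By the definition of a chart this point lies on $\Gamma$, so we may take it as $z_2$. By Lemma \ref{lem:turning}, the arc of $\Gamma$ from $z_1$ to $z_2$ has diameter $O(|z_1-z_2|)$, and it stays in the $\rho_1$-disk if $\delta$ is small. By quasisymmetry, its image has diameter $O(|y_1-y_2|)$. The same argument applies with the indices exchanged.

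In the remaining case $s(x_1),s(x_2)\preceq|y_1-y_2|$. Then $|e(x_1)-e(x_2)|\preceq|y_1-y_2|$ by \eqref{eq:near}. Choose the lifts and the labels so that $e([x_1,x_2])$ is the shorter arc of $\partial\Disk$. Its length is $\int_{x_1}^{x_2}s\preceq|y_1-y_2|$. For $x\in[x_1,x_2]$,
\[
s(x)\preceq s(x_1)+\int_{x_1}^{x_2}s\ \preceq\ |y_1-y_2| .
\]
By \eqref{eq:near}, the arc of $\partial\wZ$ over $[x_1,x_2]$ stays within $O(|y_1-y_2|)$ of $e(x_1)$. This completes the proof. \qed

\begin{thebibliography}{dFdM}

\bibitem[A]{A} L. Ahlfors. Lectures on Quasiconformal Mappings. Second edition, American Mathematical Society, 2006.

\bibitem[AL]{AL} A. Avila and M. Lyubich. Lebesgue measure of Feigenbaum Julia sets. Annals Math., v. 195 (2022), 1--88.

\bibitem[Do]{Do} W. Donoghue. Monotone Matrix Functions and Analytic Continuation. Springer, 1974.

\bibitem[DL]{DL} D. Dudko and M. Lyubich. Uniform a priori bounds for neutral renormalization. arXiv:2210.09280.

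\bibitem[DLi]{DLi} D. Dudko and W. R. Lim. Uniform bounds for bubbles of neutral quadratic polynomials. arXiv:2609.15500.

\bibitem[DLiL]{DLiL} D. Dudko, W. R. Lim, and M. Lyubich. Rigidity of the attractor of neutral renormalization. arXiv:2609.37383.

\bibitem[DLL]{DLL} D. Dudko, Y. Luo, and M. Lyubich. Uniform a priori bounds for neutral renormalization. Variation II: $\psi^\bullet$-ql Siegel maps. arXiv:2509.23031.

\bibitem[DLu]{DLu} D. Dudko and Y. Luo. Sierpinski carpet hyperbolic components of disjoint type are bounded. arXiv:2509.25658.

\bibitem[DLZ]{DLZ} D. Dudko, Y. Luo, and R. Zhang. Multicritical pseudo-Siegel bounds and the optimality of the Brjuno condition for all neutral polynomials. arXiv:2610.37468.

\bibitem[Ep]{Ep} H. Epstein. New proofs of the existence of the Feigenbaum functions. Comm. Math. Phys., v. 106 (1986), 395--426.

\bibitem[dFdM]{dFdM} E. de Faria and W. de Melo. Rigidity of critical circle mappings I. J. Eur. Math. Soc., v. 1 (1999), 339--392.

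\bibitem[PM]{PM} R. P\'erez-Marco. Fixed points and circle maps. Acta Math., v. 179 (1997), 243--294.

\end{thebibliography}
\end{document}
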